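# A short proof of König's density theorem for stable primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** König proved that a rational function over a number field has a density zero set of stable primes if it has a wandering critical point whose multiplicity has a prime factor not dividing the degree. We give a short proof of the full theorem. The structure theory of imprimitive groups is replaced by the Frattini argument, and the theory of inertia in specializations is replaced by Gauss's lemma.

## 1. Introduction

Let $K$ be a number field, let $f\in K(X)$ have degree $d\ge2$, and write $f^n$ for its $n$-th iterate. For $z\in\mathbb P^1(\overline K)$, let $e(z)$ be the multiplicity of $z$ in the fibre $f^{-1}(f(z))$. The point $z$ is *critical* if $e(z)\ge2$, and *wandering* if its forward orbit is infinite.

Fix $a\in K$, and let $P_n\in K[X]$ be the numerator of $f^n(X)-a$ in lowest terms. A prime of $K$ is *stable* for $(f,a)$ if, for every $n\ge1$, the reduction of $P_n$ is defined, has the same degree as $P_n$, and is irreducible. Our argument allows finitely many exceptional primes for each $n$, so the scaling of $P_n$ is immaterial.

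**Theorem** (König [K, Theorem 1.1]). *Suppose that $f$ has a wandering critical point $\alpha\in\mathbb P^1(\overline K)$ such that $e(\alpha)$ is divisible by a prime $q\nmid d$. Then, for every $a\in K$, the stable primes of $(f,a)$ have natural density zero.*

König states the case $a=0$ and observes that the general case follows by conjugation.

### Previous work

Ferraguti [Fe] proved density zero under a largeness hypothesis on the Galois groups of the iterates. Mérai, Ostafe and Shparlinski [MOS] treated a class of polynomials whose derivative is a square times a linear factor.

König's proof is the only proof of the theorem above that I know, although I could not search the literature. It shows that $q$ divides infinitely many of the relative degrees in the tower of splitting fields of the $P_n$, and deduces that full cycles become rare in the Galois groups. It imports three specialized results:

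1. Bounds from König's earlier work on full cycles in imprimitive groups. These are applied along chains of maximal subfields, with cases according to whether a primitive constituent embeds in some $AGL_1(p)$ [K, Proposition 2.1 and Corollary 2.2].
2. The specialization inertia theorem, with an explicit set of bad primes that behaves well under base change [K, Theorem 2.3 and Corollary 2.4].
3. A lemma of Bridy et al. on valuations along orbits [B, Lemma 12]. This rests on a theorem of Darmon and Granville [DG], and through it on Faltings's theorem.

### What is new

I keep König's two-step plan, but give new proofs of both steps that use none of these three results.

* Lemma 2 replaces the first by two paragraphs of elementary group theory, with no case distinction.
* Proposition 4 replaces the other two. An elementary identity (Lemma 3) leads directly to rational points on an explicit curve. It needs no Galois group over $K(t)$, no inertia generator, and no selection of primes level by level.

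The statement of Proposition 4 is essentially [K, Theorem 3.1]. The idea of playing perfect powers in an orbit against a Diophantine finiteness theorem appears in [B]. The Frattini argument is classical, and so is Lemma 3, which is the functoriality of local heights at a prime of good reduction. Both are proved below.

### Results used

We use textbook facts: Sylow's theorems, the Riemann–Hurwitz formula, finiteness of the class number, and finite generation of $S$-units. Beyond these we use two general theorems, on which the original proof also depends.

**Chebotarev's theorem** (special case). *Let $P\in K[X]$ be separable and nonconstant. The primes modulo which $P$ is irreducible have natural density equal to the proportion of full cycles in the Galois group of $P$.* Here a *full cycle* is an element that permutes all the roots in a single cycle.

**Faltings's theorem** [Fa]. *A smooth, geometrically irreducible curve of genus at least $2$ over a number field $L$ has finitely many $L$-rational points.*

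## 2. Set-up

If some $P_n$ is not irreducible over $K$, there are only finitely many stable primes. So **we assume from now on that every $P_n$ is irreducible over $K$.**

Put $T_n=f^{-n}(a)\subset\mathbb P^1(\overline K)$. The finite points of $T_n$ are the roots of $P_n$. We first dispose of the point $\infty$.

**Lemma 1.** *For $n\ge1$, the set $T_n$ consists of $d^n$ points, none of which is $\infty$ or a critical point of $f$.*

*Proof.* Let $g=f^n$, and suppose that $g(\infty)=a$. Then any pole of $g$ is finite and is a root of $P_{2n}$. On the other hand, a root $z$ of $P_n$ has a finite preimage under $g$: any preimage will do if $z\ne a$, and $z$ itself will do if $z=a$. This preimage is a root of $P_{2n}$ that is not a pole of $g$. So $P_{2n}$ has two roots that are not conjugate over $K$, a contradiction.

Hence $\infty\notin T_n$ and $\deg P_n=d^n$. Being irreducible, $P_n$ has only simple roots, which gives the remaining claims. ∎

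Let $K_n=K(T_n)$ and $G_n=\operatorname{Gal}(K_n/K)$. The group $G_n$ acts faithfully on $T_n$. Let $c_n$ be the proportion of full cycles in $G_n$.

The map $f\colon T_n\to T_{n-1}$ is surjective and Galois equivariant. Hence $K_{n-1}\subseteq K_n$, and the restriction map $G_n\twoheadrightarrow G_{n-1}$ sends full cycles to full cycles. In particular $c_n\le c_{n-1}$.

## 3. Counting full cycles

**Lemma 2.** *If $q$ divides $[K_n:K_{n-1}]$, then $c_n\le(1-1/d)\,c_{n-1}$.*

*Proof.* Let $N=\operatorname{Gal}(K_n/K_{n-1})$. Every full cycle of $G_n$ lies over a full cycle of $G_n/N=G_{n-1}$. So it suffices to show that each coset $Ng$ contains at most $(1-1/d)|N|$ full cycles. This follows from two observations.

*The number of full cycles in $Ng$ is a multiple of $|N|/d$.* The group $N$ acts on these full cycles by conjugation. A full cycle $\sigma$ commutes only with its own powers, so its stabilizer is $N\cap\langle\sigma\rangle$. This group has order $d$, because $\sigma$ has order $d^n$ and its image in $G_{n-1}$ has order $d^{n-1}$. Thus every orbit has size $|N|/d$.

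*Some element of $Ng$ is not a full cycle.* Let $Q$ be a Sylow $q$-subgroup of $N$, and let $\Phi\subseteq T_n$ be its set of fixed points. Since $Q\neq1$, we have $\Phi\ne T_n$. Since $|\Phi|\equiv d^n\not\equiv0\pmod q$, we have $\Phi\neq\emptyset$. Now $gQg^{-1}$ is also a Sylow $q$-subgroup of $N$, so there is an $h\in N$ such that $hg$ normalizes $Q$. Then $hg$ preserves the nonempty proper subset $\Phi$, so it is not a full cycle. ∎

## 4. An identity for valuations

Write $f=(F_0:F_1)$, where $F_0,F_1\in\mathcal O_K[X_0,X_1]$ are forms of degree $d$ with resultant $\rho\ne0$. We identify $(x_0:x_1)$ with $x_0/x_1$.

Let $v\colon\overline K\to\mathbb Q\cup\{\infty\}$ be a valuation lying over a prime of $K$. We write points of $\mathbb P^1(\overline K)$ in *primitive* coordinates, meaning that $\min(v(x_0),v(x_1))=0$. Define
$$\langle x,y\rangle=v(x_0y_1-x_1y_0)\ \ge 0 .$$
This is symmetric and independent of the choice of primitive coordinates. It is finite exactly when $x\ne y$, and positive exactly when $x$ and $y$ have the same reduction.

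**Lemma 3.** *If $v(\rho)=0$, then for all $x,y\in\mathbb P^1(\overline K)$,*
$$\langle f(x),y\rangle=\sum_{z\in f^{-1}(y)}e(z)\,\langle x,z\rangle. \tag{1}$$

*Proof.* Factor the form that defines the fibre over $y$:
$$y_1F_0-y_0F_1=c\prod_{z\in f^{-1}(y)}(z_1X_0-z_0X_1)^{e(z)},\qquad c\in\overline K^{\times}.$$
Since $v(\rho)=0$, the reductions of $F_0$ and $F_1$ have no common zero on the projective line over the algebraically closed residue field. In particular they are linearly independent, so the left side has nonzero reduction. Each linear factor on the right also has nonzero reduction, and therefore $v(c)=0$.

The absence of a common zero also shows that $(F_0(x_0,x_1),F_1(x_0,x_1))$ are primitive coordinates for $f(x)$. Now evaluate the factorization at $(x_0,x_1)$ and apply $v$. ∎

## 5. The prime $q$ divides infinitely many relative degrees

**Proposition 4.** *The prime $q$ divides $[K_n:K_{n-1}]$ for infinitely many $n$.*

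*Proof.* Suppose not. Choose $m\geq 3$ such that $q\nmid[K_n:K_m]$ for all $n\ge m$. Since $d^m\ge 8$, we can choose distinct $b_1,\dots,b_6\in T_m$. Put
$$R(X)=\frac{(X-b_1)(X-b_2)(X-b_3)}{(X-b_4)(X-b_5)(X-b_6)}.$$
We will show that, up to finitely many constant factors, $R$ takes $q$-th power values along the orbit of $\alpha$.

Let $L\supseteq K_m$ be a number field over which every point of the fibre $A=f^{-1}(f(\alpha))$ is rational. Choose a finite set $S$ of primes of $L$ so large that:

* the ring $\mathcal O_S$ of $S$-integers of $L$ is a principal ideal domain containing $\rho^{-1},b_1,\dots,b_6$;
* distinct points of $A$ remain distinct modulo every prime outside $S$.

Take any prime of $L$ outside $S$. Normalize its valuation $v$ by $v(L^\times)=\mathbb Z$, and extend $v$ to $\overline K$. Let $\Gamma$ be the additive group of rational numbers with denominator prime to $q$.

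Each extension $LK_n/L$ is Galois of degree prime to $q$, so its ramification indices are prime to $q$. Therefore
$$\langle x,y\rangle\in\Gamma\quad\text{for all $n$ and all distinct }x,y\in\mathbb P^1(LK_n). \tag{2}$$

Let $T=\bigcup_{n\ge1}T_n$. Then $f^{-1}(T)\subseteq T$, and $\alpha\notin T$ by Lemma 1. Hence the forward orbit of $\alpha$ avoids $T$.

**Claim.** *For all $k\ge1$ and $y\in T$, we have $\langle f^k(\alpha),y\rangle\in q\Gamma$.*

First let $k=1$. We may assume that $\langle f(\alpha),y\rangle>0$. By (1), some $z\in f^{-1}(y)$ has the same reduction as $\alpha$. By the choice of $S$, it follows that $\langle z,\alpha'\rangle=0$ for every $\alpha'\in A\setminus\{\alpha\}$. Now apply (1) again, this time to the fibre over $f(\alpha)$:
$$\langle y,f(\alpha)\rangle=\langle f(z),f(\alpha)\rangle=\sum_{\alpha'\in A}e(\alpha')\langle z,\alpha'\rangle=e(\alpha)\,\langle z,\alpha\rangle .$$
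This lies in $q\Gamma$, because $q\mid e(\alpha)$ and $\langle z,\alpha\rangle\in\Gamma$ by (2).

The claim follows by induction on $k$, since (1) gives
$$\langle f^{k+1}(\alpha),y\rangle=\sum_{z\in f^{-1}(y)}e(z)\,\langle f^k(\alpha),z\rangle$$
and every $z$ in this sum lies in $T$.

**Points on a curve.** Let $x=f^k(\alpha)$ with $k\ge1$ and $x\ne\infty$. Since $\alpha$ is wandering, there are infinitely many such $x$, and they lie in $L\setminus\{b_1,\dots,b_6\}$. If $(x_0:x_1)$ are primitive coordinates for $x$, then $\langle x,b_i\rangle=v(x-b_i)+v(x_1)$, since $v(b_i)\ge0$. The claim therefore gives
$$v(R(x))=\sum_{i=1}^3\langle x,b_i\rangle-\sum_{i=4}^6\langle x,b_i\rangle\ \in\ q\Gamma\cap\mathbb Z=q\mathbb Z .$$

This holds at every prime outside $S$. As $\mathcal O_S$ is a principal ideal domain, $R(x)$ is an $S$-unit times a $q$-th power in $L^\times$. There are only finitely many $S$-units modulo $q$-th powers. So for some fixed $u\in\mathcal O_S^\times$, the smooth curve
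$$uY^q=R(X),\qquad X\notin\{b_1,\dots,b_6\},$$
has infinitely many $L$-rational points.

This curve is geometrically irreducible, because $R$ has a simple zero. On its smooth projective model, the map $X$ has degree $q$. It is totally ramified over $b_1,\dots,b_6$ and unramified elsewhere, including over $\infty$, where $R$ takes the value $1$. By Riemann–Hurwitz, the genus $g$ satisfies
$$2g-2=-2q+6(q-1).$$
Thus $g=2q-2\ge2$, which contradicts Faltings's theorem. ∎

## 6. Proof of the Theorem

The sequence $(c_n)$ is non-increasing. By Proposition 4 and Lemma 2, we have $c_n\le(1-1/d)\,c_{n-1}$ for infinitely many $n$. Hence $c_n\to0$.

For every $n$, the polynomial $P_n$ is irreducible modulo each stable prime. By Chebotarev's theorem, the stable primes therefore have upper natural density at most $c_n$. Letting $n\to\infty$ shows that they have density zero. ∎

## References

Bibliographic details other than those of [K] are given from memory.

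[B] A. Bridy, P. Ingram, R. Jones, J. Juul, A. Levy, M. Manes, S. Rubinstein-Salzedo and J. H. Silverman, *Finite ramification for preimage fields of post-critically finite morphisms*, Math. Res. Lett. 24 (2017).

[DG] H. Darmon and A. Granville, *On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$*, Bull. London Math. Soc. 27 (1995).

[Fa] G. Faltings, *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. 73 (1983).

[Fe] A. Ferraguti, *The set of stable primes for polynomial sequences with large Galois group*, Proc. Amer. Math. Soc. 146 (2018).

[K] J. König, *On the set of stable primes for postcritically infinite maps over number fields*, arXiv, August 2024.

[MOS] L. Mérai, A. Ostafe and I. E. Shparlinski, *Dynamical irreducibility of polynomials modulo primes*, Math. Z. 298 (2021).
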